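\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{repthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FDR}{\mathrm{FDR}}

\title{The False Discovery Rate under Positive Association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The procedure of Benjamini and Hochberg controls the false discovery rate (FDR) under positive regression dependence. Positive association is often much easier to verify, since it holds for all increasing functions of independent variables. We determine how much protection association gives. For $m$ true hypotheses and nominal level $\alpha$, we find the worst-case FDR up to a factor $1/(1-\alpha)$, and we show that it tends to one at the exact rate $m^{-\alpha/(1-\alpha)}$. Consequently, the harmonic correction for arbitrary dependence can hardly be relaxed. More generally, every procedure that is valid under association is valid under arbitrary dependence up to a constant factor. Matters are different if the association is generated by $r$ independent monotone latent factors. In that case we show that the worst-case FDR over all $m$ is exactly $\alpha\sum_{j=0}^r \log^j(1/\alpha)/j!$, and we obtain a correction for the Simes test that does not depend on $m$.
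\end{abstract}

\section{Introduction}

The error rate of the procedure of \cite{BH1995}, abbreviated BH, depends on the joint distribution of the $m$ $p$-values. If they are positively regression dependent on the subset of true hypotheses (PRDS), the false discovery rate (FDR) is at most the nominal level $\alpha$. Under arbitrary dependence it is at most $\alpha H_m$, where $H_m=1+1/2+\cdots+1/m$. Both results are due to \cite{BY2001}, and the second cannot be improved \citep{Hommel1983, GuoRao2008}. The same contrast applies to the test of \cite{Simes1986}, whose validity under positive dependence goes back to \cite{Sarkar1998}.

The first of these results is often summarized by saying that BH is valid under positive dependence. However, PRDS is a statement about conditional distributions, and few models allow it to be checked. The standard notion of positive dependence in probability is association \citep{Esary1967}. It holds whenever the test statistics are increasing functions of independent observations, however these observations are shared between tests. It also holds in monotone latent variable models \citep{Holland1986}. \cite{BY2001} discussed both notions next to PRDS, and noted that association and PRDS are different conditions.

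It is known that positive dependence in a loose sense is not enough for exact control \citep{SamuelCahn1996, Finner2017}. Recently, \citet[Example 3]{LiZhang2026} showed that BH exceeds its level for two comparisons with a common control and Pareto errors, a model in which the $p$-values are associated. This leaves open how large the excess can be. There is reason to hope for a constant factor, since under \emph{negative} association the Simes test is valid up to such a factor \citep{Chi2024}. Yet for positively associated $p$-values we know of no bound other than $\alpha H_m$, and of no example in which the FDR grows with $m$. The closest result is that of \cite{LiZhang2026}, who found the worst-case FDR for conditionally independent $p$-values. They do not assume monotonicity, and their worst case depends on $m$.

We answer the question as follows. After introducing notation, we construct associated $p$-values for which the FDR equals the harmonic bound to first order in $\alpha$. Next, we derive an upper bound that nearly matches this construction for every $m$, and we show that it has the correct rate as $m\to\infty$. We then prove that no other procedure can gain more than a constant factor from association. Finally, we turn to monotone latent variable models with $r$ factors, for which we obtain the exact worst-case FDR in large problems. It is governed by $r$ rather than by $m$. Proofs are deferred to the appendix.

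\section{Association and the FDR}

Let $p_1,\ldots,p_m$ be $p$-values, and let $T\subseteq\{1,\ldots,m\}$ index the true hypotheses, with $m_0=|T|\geq 1$. We call the $p$-values \emph{valid} if $\P(p_i\leq t)\leq t$ for all $i\in T$ and $t\in[0,1]$. We assume validity throughout. The marginal distributions of the other $p$-values are unrestricted.

Fix $0<\alpha<1$ and write $t_k=k\alpha/m$. BH rejects the hypotheses with $p_i\leq t_R$, where
\[
R=\max\big\{0\leq k\leq m\colon |\{i\colon p_i\leq t_k\}|\geq k\big\}.
\]
There are exactly $R$ rejections, and $R$ is weakly decreasing in every $p_i$. If $V$ of the rejected hypotheses are true, the false discovery proportion (FDP) is $V/\max(R,1)$, and the FDR is its expectation. The Simes test rejects when $R\geq1$, so its size is the FDR for $m_0=m$. It will be convenient to write
\[
\beta=\frac{m_0\alpha}{m},\qquad \gamma=\frac{\beta}{1-\beta}.
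\]
In this notation the FDR is at most $\beta$ under PRDS and at most $\beta H_m$ in general.

The vector $p=(p_1,\ldots,p_m)$ is \emph{associated} if
\[
\mathrm{cov}\{f(p),g(p)\}\geq0
\]
for all bounded measurable $f$ and $g$ that are weakly increasing in every coordinate. Subvectors of associated vectors are associated, and so are weakly increasing functions of independent random variables \citep{Esary1967}. Our object of study is
\[
A(m,m_0,\alpha)=\sup\{\FDR\colon \textrm{$p$ is valid and associated}\}.
\]

\section{Common shocks} \label{sec:shocks}

The distributions that attain the harmonic bound put $k$ of the $p$-values at $t_k$ simultaneously, on an event that depends on $k$ \citep{Hommel1983, GuoRao2008}. These events are mutually exclusive, which is a form of negative dependence. However, little is lost if we make them independent, as in the shock model of \cite{Marshall1967}.

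The idea is already visible for $m=m_0=2$. Take three independent shocks, each occurring with probability $1-e^{-\alpha/2}$. The first lowers $p_1$ from 1 to $\alpha/2$, the second does the same to $p_2$, and the third lowers both $p$-values to at most $\alpha$. The $p$-values are valid and associated, and any shock leads to a rejection. At $\alpha=0.05$ the FDR is $1-e^{-3\alpha/2}=0.072$, against a maximum of $0.075$ under arbitrary dependence. The general construction gives the following.

\begin{theorem} \label{thm:lower}
We have $A(m,m_0,\alpha)\geq \beta H_m\, e^{-\alpha H_m}$ and $A(m,m,\alpha)\geq 1-e^{-\alpha H_m}$. The second bound holds even if we allow only exact one-sided $p$-values of statistics that are sums, with nonnegative weights, of independent Poisson variables.
\end{theorem}

It follows that $A(m,m_0,\alpha)/\beta\to H_m$ as $\alpha\to0$, for every $m$ and $m_0$. To first order, therefore, association is no better than arbitrary dependence.

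The last statement of the theorem may be compared with the Gaussian case. One-sided tests based on nonnegatively weighted sums of independent normal variables are PRDS, so that BH is valid for them \citep{BY2001}. For Poisson variables the same form of statistic allows the full harmonic inflation.

\section{An upper bound}

Theorem \ref{thm:lower} falls short of the harmonic bound because independent shocks sometimes occur together. Association makes such a loss unavoidable. The event $R\leq k$ is increasing in $p$ and the event $p_i\leq t_k$ is decreasing, so for $i\in T$ we have
\begin{equation} \label{eq:pqd}
\P(p_i\leq t_k,\ R\leq k)\leq t_k\,\P(R\leq k),\qquad k=1,\ldots,m.
\end{equation}
Without association the right-hand side would only be $t_k$. The inequalities (\ref{eq:pqd}) are all that we need for the next theorem.

\begin{theorem} \label{thm:upper}
If (\ref{eq:pqd}) holds for all $i\in T$, and in particular if $p$ is associated, then
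\begin{equation} \label{eq:upper}
\FDR\ \leq\ 1-\prod_{k=1}^m\Big(1+\frac{\gamma}{k}\Big)^{-1}\ \leq\ 1-e^{-\gamma H_m}.
\end{equation}
The first bound is strictly smaller than $\min(1,\beta H_m)$ if $m\geq2$.
\end{theorem}

Since $1-e^{-x}$ is concave, Theorems \ref{thm:lower} and \ref{thm:upper} together give
\begin{equation} \label{eq:sandwich}
1-e^{-\alpha H_m}\ \leq\ A(m,m,\alpha)\ \leq\ 1-e^{-\alpha H_m/(1-\alpha)}\ \leq\ \frac{1-e^{-\alpha H_m}}{1-\alpha}.
\end{equation}
This determines the worst-case size of the Simes test up to a factor $1/(1-\alpha)$, for all $m$ at once. Table \ref{tab} shows the bounds at the conventional level.

\begin{table}[!ht]
\centering
\begin{tabular}{lcccc}
\hline
$m$ & $2$ & $10^2$ & $10^4$ & $10^6$\\
\hline
Association, lower bound (Theorem \ref{thm:lower}) & 0.072 & 0.228 & 0.387 & 0.513\\
Association, upper bound (Theorem \ref{thm:upper}) & 0.074 & 0.237 & 0.401 & 0.530\\
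Arbitrary dependence & 0.075 & 0.259 & 0.489 & 0.720\\
\hline
\end{tabular}
\caption{Worst-case FDR of BH at $\alpha=0.05$ when all hypotheses are true. Under PRDS the value is $0.05$ for every $m$.} \label{tab}
\end{table}

We can also read off the correction that association requires. Suppose we want $\FDR\leq q$ for every $m_0$, and write $L=-\log(1-q)$. By Theorem \ref{thm:upper} it suffices to run BH at level $L/(H_m+L)$. By Theorem \ref{thm:lower} no level above $L/H_m$ will do. The level of \cite{BY2001} is $q/H_m$, so the possible gain is at most a factor $L/q$. For $q=0.05$ this is less than $3\%$.

\section{Large numbers of hypotheses}

For fixed $\alpha$, the bounds in (\ref{eq:sandwich}) show that the worst-case FDR tends to one polynomially in $m$. They leave the exponent between $\alpha$ and $\alpha/(1-\alpha)$. It turns out that the upper bound has the right exponent, also when some hypotheses are false.

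The shocks of Section \ref{sec:shocks} are wasteful because different shocks hit different hypotheses, so that their contributions to the marginal distributions add up. If we let every shock hit the hypotheses that smaller shocks would hit, we can afford more shocks under the same validity constraint.

\begin{theorem} \label{thm:rate}
There is a constant $C$, depending only on $\beta$, such that
\[
(em)^{-\gamma}\ \leq\ 1-A(m,m_0,\alpha)\ \leq\ C\,m_0^{-\gamma}.
\]
\end{theorem}

If the proportion $m_0/m$ is fixed, the distance of the worst-case FDR from one is therefore exactly of order $m^{-\beta/(1-\beta)}$. In the model that achieves this rate, the $p$-values of the true hypotheses are conditionally independent and identically distributed. Adding that assumption to association would not help.

\section{Other procedures}

One may wonder whether a different procedure could make better use of association than BH does. To treat all procedures and error rates together, fix $T$ and let $\ell\colon[0,1]^m\to[0,1]$ be any measurable loss function. For example, $\ell(p)$ may be the FDP of a given procedure. It may also indicate a familywise error, or the failure of a simultaneous confidence statement. We do not require $\ell$ to be monotone.

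Let $a$ be the supremum of $\E\,\ell(p)$ over all valid associated $p$, and let $b$ be the supremum over all valid $p$. Obviously $a\leq b$.

\begin{theorem} \label{thm:general}
We have $b\leq ea$. If $\ell$ takes only the values 0 and 1, then $be^{-b}\leq a$.
\end{theorem}

The proof takes the coordinatewise minimum of a Poisson process of $p$-value vectors. That such minima are associated is known from extreme value theory \citep{Resnick1988}.

By Theorem \ref{thm:general}, a procedure with FDR at most $q$ under association has FDR at most $eq$ under arbitrary dependence. For error rates that are probabilities the loss is only of second order, since $b\leq ae^{ea}$. In particular, any procedure with familywise error at most $0.05$ under association has familywise error below $0.053$ under every dependence structure.

\section{Monotone latent factors}

The constructions above use more and more shocks as $m$ grows. In many applications the tests share only a few sources of variation. We say that $p$ follows a \emph{monotone $r$-factor model} if there are independent real random variables $Z_1,\ldots,Z_r$ such that the $p$-values are independent given $Z=(Z_1,\ldots,Z_r)$, and
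\begin{equation} \label{eq:monotone}
F_i(t\mid z)=\P(p_i\leq t\mid Z=z)
\end{equation}
is weakly decreasing in every coordinate of $z$, for all $i$ and $t$. The distributions are otherwise arbitrary and may differ between hypotheses. Such $p$-values are associated \citep{Holland1986}. For instance, one-sided comparisons of independent treatment outcomes with a common control outcome follow a monotone one-factor model, whatever the error distributions are.

Let $W_r$ be a product of $r$ independent standard uniform variables, with $W_0=1$, and define $Q_r(x)=\E\min(1,x/W_r)$ for $x\geq0$. Then $Q_r(x)=\P(W_{r+1}\leq x)$. Since $-\log W_{r+1}$ has a gamma distribution,
\[
Q_r(x)=x\sum_{j=0}^r\frac{\log^j(1/x)}{j!},\qquad 0<x\leq1.
\]
We write $A_r(m,m_0,\alpha)$ for the supremum of the FDR over valid $p$-values that follow a monotone $r$-factor model.

\begin{theorem} \label{thm:factor}
Let $r\geq1$. For all $m$ and $m_0$ we have $A_r(m,m_0,\alpha)\leq Q_r(\beta)$. If $m\to\infty$ and $m_0/m\to\pi_0\in(0,1)$, then
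\[
A_r(m,m_0,\alpha)\to Q_r(\pi_0\alpha).
\]
Consequently, $\sup_{m,m_0}A_r(m,m_0,\alpha)=Q_r(\alpha)$.
\end{theorem}

Theorem \ref{thm:factor} interpolates between the two familiar extremes. The value $Q_0(\beta)=\beta$ is the bound under independence, and $Q_r(\beta)\to1$ as $r\to\infty$. At $\alpha=0.05$ the worst case is $0.200$ for one factor and $0.424$ for two. With one factor, BH at level $0.0087$ controls the FDR at $0.05$ for every $m$. This is more powerful than the harmonic correction once $m$ exceeds 200.

Monotonicity is essential here. Without it, a single latent variable allows an FDR that is unbounded relative to $\alpha$ as $m$ grows \citep{LiZhang2026}. On the other hand, parametric assumptions can give smaller bounds: in Gaussian factor models the worst case has order $\alpha\sqrt{\log(1/\alpha)}$ \citep{Lei2026, Wei2026}. The function $Q_1(\alpha)=\alpha+\alpha\log(1/\alpha)$ also appears in \cite{Su2018}. He assumes positive regression dependence among the true hypotheses, which a monotone one-factor model need not satisfy.

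When all hypotheses are true, one logarithm disappears.

\begin{theorem} \label{thm:simes}
For $r\geq1$,
\[
Q_{r-1}(\alpha)\ \leq\ \sup_m A_r(m,m,\alpha)\ \leq\ (1+2\sqrt2)\,Q_{r-1}(\alpha).
\]
\end{theorem}

This has a direct consequence for closed testing with Simes local tests. Its simultaneous confidence bounds for the FDP are all correct whenever the Simes test does not reject the intersection of the true hypotheses \citep{GoemanSolari2011}. In any monotone one-factor model, local tests at level $q/(1+2\sqrt2)$ therefore give simultaneous confidence at least $1-q$, for every $m$. By Theorem \ref{thm:lower}, no correction that is free of $m$ can achieve this under association alone.

\section{Discussion}

Association is not a substitute for positive regression dependence. The worst-case FDR of BH under association agrees with the harmonic bound to first order in $\alpha$, and it tends to one as the number of hypotheses grows. An argument that the test statistics all increase with the same underlying observations therefore does not justify BH or the Simes test. Nor can it justify any other method that is not already valid, up to a constant, under arbitrary dependence.

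The size of the problem is governed by the number of shared sources of variation. Each independent monotone factor costs one power of $\log(1/\alpha)$, and a fixed number of factors gives guarantees that are free of $m$. Such an assumption can often be justified from the design of a study, without knowledge of the error distributions.

Some constants remain undetermined. We have not found the exact value of $A(m,m_0,\alpha)$ for finite $m$, only the bounds of Theorems \ref{thm:lower}--\ref{thm:rate}. We also do not know the best constants in the first statement of Theorem \ref{thm:general} and in Theorem \ref{thm:simes}.

\appendix

\section{Proofs}

\begin{repthm}{\ref{thm:lower}}
We have $A(m,m_0,\alpha)\geq \beta H_m\, e^{-\alpha H_m}$ and $A(m,m,\alpha)\geq 1-e^{-\alpha H_m}$. The second bound holds even if we allow only exact one-sided $p$-values of statistics that are sums, with nonnegative weights, of independent Poisson variables.
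\end{repthm}

\begin{proof}
For $1\leq k\leq m$, let $\mathcal{S}_k$ be the collection of sets $S\subseteq\{1,\ldots,m\}$ with $|S|=k$ and $|S\cap T|=\min(k,m_0)$. Put $\lambda_k=\beta/\min(k,m_0)$. Take independent Poisson variables $\xi_S$, with mean $\lambda_k/|\mathcal{S}_k|$ for $S\in\mathcal{S}_k$, and define
\[
p_i=\min\{t_{|S|}\colon i\in S,\ \xi_S\geq1\},
\]
with $p_i=1$ if there is no such $S$. Every $p_i$ is a weakly increasing function of the independent variables $-\xi_S$, so $p$ is associated.

By symmetry, each $i\in T$ belongs to a fraction $\min(k,m_0)/m_0$ of the sets in $\mathcal{S}_k$. The means of the corresponding $\xi_S$ sum to $\beta/m_0=\alpha/m$. Hence $\P(p_i\leq t_k)=1-e^{-t_k}\leq t_k$ for all $k$. Since $p_i$ takes values in $\{t_1,\ldots,t_m,1\}$, the $p$-values are valid.

The total number of shocks $\sum_S\xi_S$ is Poisson with mean
\[
\Lambda=\sum_{k=1}^m\lambda_k=\alpha\Big(\frac{m_0}{m}H_{m_0}+\frac{m-m_0}{m}\Big)\leq\alpha H_m.
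\]
With probability $\lambda_ke^{-\Lambda}$ there is exactly one shock, and it belongs to $\mathcal{S}_k$. In that case $k$ of the $p$-values equal $t_k$ and the others equal 1, so the FDP is $\min(k,m_0)/k$. Summing over $k$, we obtain $\FDR\geq e^{-\Lambda}\beta H_m$, which gives the first bound.

If $m_0=m$, then $\Lambda=\alpha H_m$. Any shock on a set of size $k$ makes $k$ of the $p$-values at most $t_k$, so that $R\geq1$. This gives the second bound.

For the last statement, keep $m_0=m$. Take an integer $M\geq2$, let
\[
X_i=\sum_{S\ni i}M^{m-|S|}\xi_S,
\]
and let $p_i'$ be the value of $x\mapsto\P(X_i\geq x)$ at the observed $X_i$. These $p$-values are valid and associated. The event $X_i\geq M^{m-k}$ requires that $p_i\leq t_k$ or that $\sum_{S\ni i}\xi_S\geq M$. This sum is Poisson with mean $\alpha$. Since $1-e^{-t_k}<t_k$, we can choose $M$ so large that $\P(X_i\geq M^{m-k})\leq t_k$ for all $k$. Now $p_i=t_k$ implies $X_i\geq M^{m-k}$, and hence $p_i'\leq t_k$. So $p_i'\leq p_i$ for all $i$, and the Simes test rejects for $p'$ whenever it rejects for $p$.
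\end{proof}

\begin{repthm}{\ref{thm:upper}}
If (\ref{eq:pqd}) holds for all $i\in T$, and in particular if $p$ is associated, then (\ref{eq:upper}) holds. The first bound in (\ref{eq:upper}) is strictly smaller than $\min(1,\beta H_m)$ if $m\geq2$.
\end{repthm}

\begin{proof}
For $1\leq j\leq m$ let $y_j=\E(V1_{\{R=j\}})/j$. For $0\leq k\leq m$ let $G_k=1-\sum_{j>k}y_j$. Then $G_0=1-\FDR$ and $G_m=1$. Because $V\leq R$, we have $y_j\leq\P(R=j)$, and therefore $\P(R\leq k)\leq G_k$.

On the event $R\leq k$, every rejected hypothesis has $p_i\leq t_k$. By (\ref{eq:pqd}),
\[
\sum_{j=1}^kjy_j\ =\ \E(V1_{\{R\leq k\}})\ \leq\ \sum_{i\in T}\P(p_i\leq t_k,\ R\leq k)\ \leq\ \beta kG_k.
\]
Since $y_j=G_j-G_{j-1}$, the left-hand side equals $kG_k-\sum_{j=0}^{k-1}G_j$. Using $1/(1-\beta)=1+\gamma$, we find
\begin{equation} \label{eq:recursion}
G_k\leq\frac{1+\gamma}{k}\sum_{j=0}^{k-1}G_j,\qquad k=1,\ldots,m.
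\end{equation}

Let $a_k=\prod_{j=1}^k(1+\gamma/j)$, with $a_0=1$. From $ka_k=(k-1)a_{k-1}+(1+\gamma)a_{k-1}$ it follows that $ka_k=(1+\gamma)\sum_{j=0}^{k-1}a_j$. Induction on $k$ in (\ref{eq:recursion}) now gives $G_k\leq G_0a_k$. Taking $k=m$, we obtain $1-\FDR\geq1/a_m$. The second inequality in (\ref{eq:upper}) follows from $a_m\leq e^{\gamma H_m}$.

Finally, $1-1/a_m<1$, and
\[
1-\frac1{a_m}=\sum_{k=1}^m\Big(\frac1{a_{k-1}}-\frac1{a_k}\Big)=\sum_{k=1}^m\frac{\gamma}{a_{k-1}(k+\gamma)}.
\]
The first term equals $\beta$. For $k\geq2$ we have $a_{k-1}\geq1+\gamma$, so the $k$th term is at most $\beta/(k+\gamma)<\beta/k$.
\end{proof}

\begin{repthm}{\ref{thm:rate}}
There is a constant $C$, depending only on $\beta$, such that $(em)^{-\gamma}\leq1-A(m,m_0,\alpha)\leq C\,m_0^{-\gamma}$.
\end{repthm}

\begin{proof}
The first inequality follows from Theorem \ref{thm:upper} and $H_m\leq1+\log m$.

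For the second, write $n=m_0$, so that $t_k=k\beta/n$. Set $p_i=1$ for $i\notin T$. These hypotheses are never rejected, so $1-\FDR=\P(R=0)$. For $1\leq k\leq n$ define
\[
g_k=\min(n,\ k+k^{2/3}),\qquad \rho_k=\frac{\beta}{g_k-\beta(k-1)}.
\]
Since $g_k\geq k$, we have $0<\rho_k<1$. Take independent Bernoulli variables $\xi_k$ with means $\rho_k$, and let $Y_k=\max_{j\leq k}g_j\xi_j$, with $Y_0=0$. The $g_k$ are weakly increasing, so $Y_k$ equals $g_k$ if $\xi_k=1$ and $Y_{k-1}$ otherwise. If $\E Y_{k-1}=\beta(k-1)$, then
\[
\E Y_k=\rho_kg_k+(1-\rho_k)\beta(k-1)=\beta k.
\]
Thus $\E Y_k=\beta k$ for all $k$.

Let $U_i$, $i\in T$, be standard uniform, independent of each other and of $\xi$. Put
\[
p_i=\min\{t_k\colon 1\leq k\leq n,\ U_i\leq Y_k/n\},
\]
with $p_i=1$ if there is no such $k$. Then $\P(p_i\leq t_k)=\E Y_k/n=t_k$, so the $p$-values are valid. They are weakly increasing in the independent variables $U_i$ and $-\xi_k$, so they are associated.

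Let $K$ be the largest $k$ with $\xi_k=1$, and $K=0$ if there is none. Given $K=k\geq1$, the number of $p$-values at most $t_k$ is binomial with parameters $n$ and $g_k/n$. For $R=0$ this number must be less than $k$. That is impossible if $g_k=n$. Otherwise the mean is $\mu=k+k^{2/3}\leq2k$. By Chernoff's bound, a binomial variable falls $\delta$ or more below its mean $\mu$ with probability at most $\exp\{-\delta^2/(2\mu)\}$. With $\delta=k^{2/3}$ this gives
\begin{equation} \label{eq:chernoff}
\P(R=0\mid K=k)\leq\exp(-k^{1/3}/4),
\end{equation}
which also holds for $k=0$.

Next, $g_j-\beta(j-1)\leq(1-\beta)j+2j^{2/3}$, so
\[
\rho_j\ \geq\ \frac{\gamma}{j+2(1+\gamma)j^{2/3}}\ \geq\ \frac{\gamma}{j}-\frac{2\gamma(1+\gamma)}{j^{4/3}}.
\]
Since $\sum_{j\geq1}j^{-4/3}\leq4$, it follows that
\[
\P(K=k)\ \leq\ \exp\Big(-\sum_{j=k+1}^n\rho_j\Big)\ \leq\ e^{8\gamma(1+\gamma)}\Big(\frac{k+1}{n+1}\Big)^{\gamma}.
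\]
Combining this with (\ref{eq:chernoff}), we obtain $\P(R=0)\leq Cn^{-\gamma}$, where
\[
C=e^{8\gamma(1+\gamma)}\sum_{k=0}^\infty(k+1)^\gamma\exp(-k^{1/3}/4)<\infty. \qedhere
\]
\end{proof}

The next proof uses the Harris--FKG inequality for Poisson processes \citep[Theorem 20.4]{Last2017}. It states that two bounded measurable functions of a Poisson process have nonnegative covariance if neither of them decreases when a point is added.

\begin{repthm}{\ref{thm:general}}
We have $b\leq ea$. If $\ell$ takes only the values 0 and 1, then $be^{-b}\leq a$.
\end{repthm}

\begin{proof}
Let $\mu$ be the distribution of any valid vector of $p$-values. Let $\nu$ be the restriction of $\mu$ to $\{\ell>0\}$, with total mass $\lambda\leq1$. Take a Poisson process on $[0,1]^m$ with intensity measure $\nu$. Let $\tilde p$ be the coordinatewise minimum of its points, with $\tilde p=(1,\ldots,1)$ if there are none.

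For $i\in T$ and $t<1$,
\[
\P(\tilde p_i\leq t)=1-\exp\big(-\nu\{x\colon x_i\leq t\}\big)\leq\mu\{x\colon x_i\leq t\}\leq t,
\]
so $\tilde p$ is valid. If $f$ and $g$ are weakly increasing, neither $-f(\tilde p)$ nor $-g(\tilde p)$ decreases when a point is added. By the Harris--FKG inequality, $\tilde p$ is associated.

Keeping only the event that the process has exactly one point, we get
\[
a\ \geq\ \E\,\ell(\tilde p)\ \geq\ e^{-\lambda}\int\ell\,d\nu\ =\ e^{-\lambda}\int\ell\,d\mu.
\]
Since $\lambda\leq1$, taking the supremum over $\mu$ gives $a\geq b/e$. If $\ell$ takes only the values 0 and 1, then $\lambda=\int\ell\,d\mu$. Letting this integral approach $b$ gives $a\geq be^{-b}$.
\end{proof}

For the last two theorems we need the usual leave-one-out identity \citep[see e.g.][]{Ferreira2006}. Let $R_i\geq1$ be the number of rejections of BH after $p_i$ has been replaced by 0. It does not depend on $p_i$. Hypothesis $i$ is rejected if and only if $p_i\leq t_{R_i}$, and in that case $R=R_i$. Therefore
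\begin{equation} \label{eq:loo}
\frac{V}{\max(R,1)}=\sum_{i\in T}\frac{1_{\{p_i\leq t_{R_i}\}}}{R_i}.
\end{equation}
This identity holds at every level $\alpha>0$, including levels above 1.

\begin{lemma} \label{lem:conditional}
In a monotone $r$-factor model, let $w(z)=\prod_{j=1}^r\P(Z_j\leq z_j)$. Then $w(Z)$ is stochastically at least $W_r$. Moreover, if $w(z)>0$, then $F_i(t\mid z)\leq t/w(z)$ for all $i\in T$ and $t\geq0$, and at every level $\alpha>0$ the conditional FDR of BH given $Z=z$ is at most $\beta/w(z)$.
\end{lemma}

\begin{proof}
A distribution function evaluated at its own random variable is stochastically at least uniform. Since the factors are independent, the first statement follows. By validity and the monotonicity of (\ref{eq:monotone}),
\[
t\ \geq\ \E\big\{F_i(t\mid Z)1_{\{Z\leq z\}}\big\}\ \geq\ F_i(t\mid z)\,w(z),
\]
where $Z\leq z$ is meant coordinatewise. Given $Z=z$, the variables $p_i$ and $R_i$ are independent. Each term in (\ref{eq:loo}) therefore has conditional expectation at most $\alpha/\{m\,w(z)\}$, and there are $m_0$ terms.
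\end{proof}

\begin{repthm}{\ref{thm:factor}}
Let $r\geq1$. For all $m$ and $m_0$ we have $A_r(m,m_0,\alpha)\leq Q_r(\beta)$. If $m\to\infty$ and $m_0/m\to\pi_0\in(0,1)$, then $A_r(m,m_0,\alpha)\to Q_r(\pi_0\alpha)$. Consequently, $\sup_{m,m_0}A_r(m,m_0,\alpha)=Q_r(\alpha)$.
\end{repthm}

\begin{proof}
The FDP is at most 1, so Lemma \ref{lem:conditional} gives
\[
\FDR\leq\E\min\{1,\beta/w(Z)\}\leq Q_r(\beta).
\]
Since $Q_r$ is continuous and weakly increasing, it remains to show that the lower limit of $A_r(m,m_0,\alpha)$ is at least $Q_r(\pi_0\alpha)$. The last statement then follows by letting $\pi_0\to1$.

Let $Z$ be uniform on $(0,1]^r$. Fix an integer $N$, and divide $(0,1]^r$ into $J=N^r$ equal cubes, each a product of intervals that are closed on the right. Number the cubes so that the coordinate sums of their upper corners $u_1,\ldots,u_J$ are weakly decreasing. Then $u_j\leq u_l$ implies $l\leq j$. Consequently, the index of the cube containing $Z$ is weakly decreasing in every coordinate of $Z$. Let $w_j=\P(Z\leq u_j)$, the product of the coordinates of $u_j$. Fix
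\[
0<\eps<\min\{N^{-r},\ \alpha(1-\pi_0)\},
\]
and put $s_j=\eps^{J+1-j}$ for $j=1,\ldots,J$.

We first define the $p$-values of the true hypotheses. Take standard uniform variables $U_i$, independent of each other and of $Z$, and let
\begin{equation} \label{eq:nulls}
p_i=\min\{s_l\colon Z\leq u_l,\ U_i\leq(1-\eps)s_l/w_l\},\qquad i\in T,
\end{equation}
with $p_i=1$ if there is no such $l$. These $p$-values are independent given $Z$ and weakly increasing in $Z$. They are valid, because
\[
\P(p_i\leq s_j)\leq\sum_{l\leq j}(1-\eps)s_l\leq s_j.
\]
Suppose $Z$ lies in cube $j$. Then $Z\leq u_l$ implies $u_j\leq u_l$, so that $s_l\leq s_j$ and $w_l\geq w_j$. Hence $p_i\leq s_j$ with conditional probability $(1-\eps)s_j/w_j$, and $p_i=1$ otherwise.

Next we define the remaining $p$-values. Let
\[
x_j=\frac{(1-\eps)\pi_0\alpha}{w_j},\qquad b_j=1-(1-\eps)\min(1,x_j),\qquad n_j=\Big\lceil\frac{m\,b_js_j}{\alpha}\Big\rceil.
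\]
We have $\eps\leq b_j\leq1$, so $b_js_j\geq s_{j-1}\geq b_{j-1}s_{j-1}$ for $j\geq2$. Thus $n_j$ is weakly increasing in $j$. By the choice of $\eps$, we also have $n_J\leq m-m_0$ for all large $m$. When $Z$ lies in cube $j$, give the first $n_j$ false hypotheses the $p$-value 0 and the other false hypotheses the $p$-value 1. These $p$-values are weakly increasing functions of $Z$, so we have a monotone $r$-factor model.

Condition on $Z$ lying in cube $j$, and let $V'$ be the number of $i\in T$ with $p_i\leq s_j$. By the law of large numbers, $V'/m\to x_js_j/\alpha$ in probability. Also $n_j/m\to b_js_j/\alpha$, and $x_j+b_j>1$. With probability tending to one, therefore, $s_j\leq(V'+n_j)\alpha/m$. On this event BH rejects exactly the $V'+n_j$ hypotheses with $p$-values below 1. The FDP thus converges in probability to
\[
\frac{x_j}{x_j+b_j}\ \geq\ \frac{\min(1,x_j)}{1+\eps}.
\]
By bounded convergence,
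\[
\liminf_{m\to\infty}A_r(m,m_0,\alpha)\ \geq\ \frac1{(1+\eps)J}\sum_{j=1}^J\min\Big\{1,\frac{(1-\eps)\pi_0\alpha}{w_j}\Big\}.
\]
As $\eps\to0$, the right-hand side tends to a Riemann sum for $\E\min(1,\pi_0\alpha/W_r)$. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{repthm}{\ref{thm:simes}}
For $r\geq1$, we have $Q_{r-1}(\alpha)\leq\sup_mA_r(m,m,\alpha)\leq(1+2\sqrt2)\,Q_{r-1}(\alpha)$.
\end{repthm}

\begin{proof}
For the lower bound, define all $m$ $p$-values by (\ref{eq:nulls}), with $\eps<N^{-r}$. Given that $Z$ lies in cube $j$, the fraction of $p$-values at most $s_j$ tends to $(1-\eps)s_j/w_j$. This exceeds $s_j/\alpha$ if $w_j<(1-\eps)\alpha$, and then the Simes test rejects with probability tending to one. Letting first $\eps\to0$ and then $N\to\infty$ gives the lower bound $\P(W_r<\alpha)=Q_{r-1}(\alpha)$.

For the upper bound we may assume $m\geq2$. We have $\P(R=1)\leq\sum_i\P(p_i\leq t_1)\leq\alpha$. To bound $\P(R\geq2)$, condition on $Z$ and write $x=\alpha/w(Z)$. Since $R=R_i$ whenever hypothesis $i$ is rejected, (\ref{eq:loo}) and Lemma \ref{lem:conditional} give
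\[
\P(R\geq2\mid Z)=\sum_{i=1}^m\E\Big(\frac{1_{\{p_i\leq t_{R_i}\}}1_{\{R_i\geq2\}}}{R_i}\ \Big|\ Z\Big)\leq\frac xm\sum_{i=1}^m\P(R_i\geq2\mid Z).
\]
If $R_i=k+1\geq2$, at least $k$ of the other $m-1$ $p$-values are at most $t_{k+1}\leq2k\alpha/(m-1)$. The Simes test at level $2\alpha$ then rejects on those $p$-values. By Lemma \ref{lem:conditional} this has conditional probability at most $2x$. Hence $\P(R\geq2\mid Z)\leq2x^2$, and
\[
\P(R\geq2)\leq\E\min\big\{1,(\sqrt2\,\alpha/W_r)^2\big\}.
\]

For a standard uniform $U$ and any $c\geq0$ we have $\E\min\{1,(c/U)^2\}\leq2\min(1,c)$, since the expectation equals $2c-c^2$ when $c\leq1$. Writing $W_r=UW_{r-1}$ and integrating over $U$ first, we obtain
\[
\P(R\geq2)\leq2\,Q_{r-1}(\sqrt2\,\alpha)\leq2\sqrt2\,Q_{r-1}(\alpha).
\]
The last step holds because $Q_{r-1}$ is concave and vanishes at 0. Adding $\P(R=1)\leq\alpha\leq Q_{r-1}(\alpha)$ gives the result.
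\end{proof}

\end{document}
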